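\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{\Large Classification of causal relativistic orientable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gitman and Shelepin classified orientable objects of low spin, assuming that the wave functions are polynomials in the orientation variables. We drop this assumption and require causality instead. In $3+1$ dimensions we find all possible spin spectra of a massive object, with their multiplicities. They are exactly the sums of a finite spectrum and of towers $s,s+1,s+2,\dots$ with a uniformly bounded number of gaps. The necessity of this form holds in every dimension $n+1\ge4$. There each tower has at most $N$ gaps, where $N$ is the degree of the two-point function, and towers are absent precisely when the wave functions are polynomials. It follows that a local field on the Poincar\'e group, free or interacting, is a polynomial in the orientation unless it creates a whole tower of spins or a continuum of continuous spins. For polynomial objects, $S_3^R$ is the only additive charge that a symmetry of the body frame can provide.
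\end{abstract}

\section*{Introduction}

Gitman and Shelepin \cite{GS09,GS10} describe an object with a position $x$ and an orientation $Z$ by a scalar function $f(x,Z)$ on the Poincar\'e group. Left translations change the laboratory frame, and right translations change the body frame. In \cite{GS10} the states are labelled by ten commuting operators, and spins $1/2$ and $1$ are worked out. The sequel \cite{GS24} reaches spin and helicity $3/2$. Both papers treat free particles and take $f$ to be a polynomial in the entries of $Z$ and $\bar Z$. Infinite-dimensional Lorentz representations and interactions were left open in \cite{GS10}.

For a non-relativistic rotator the polynomial assumption costs nothing. The rotation group is compact, so every state of definite angular momentum is a polynomial. A relativistic wave function of definite momentum and spin, however, still contains an arbitrary function of $Z^{-1}p$. Group theory does not tell which of these functions belong to an object that can be quantized causally, or which sets of particles such an object can contain.

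Our main result (Theorems \ref{T1} and \ref{T2}) answers the second question for massive objects in $3+1$ dimensions. Call a \emph{tower} a sequence of spins $s,s+1,s+2,\dots$ from which finitely many terms, the \emph{gaps}, have been deleted.

\begin{quote}\itshape
A family of spins with multiplicities, all integer or all half-integer, is the spectrum of a massive causal orientable object if and only if it is the sum of a finite family and of at most countably many towers whose numbers of gaps are uniformly bounded. There are no towers if and only if all wave functions are polynomials.
\end{quote}

Quantum fields on the Poincar\'e group go back to Lur\c cat \cite{Lur}. Toller \cite{Tol} constructed free fields with an exact right Lorentz symmetry and discussed their commutators, without claiming completeness. The results closest to ours concern infinite-component fields. Streater \cite{Str} gave local examples carrying a tower of spins; see also \cite{AGN,OT68}. Grodsky and Streater \cite{GrS}, under additional technical assumptions, and Oksak and Todorov \cite{OT}, for irreducible Lorentz representations, showed that locality forces the masses to be infinitely degenerate in spin. We assume no irreducibility, and we replace this no-go statement by a necessary and sufficient condition on the multiplicities. Like these authors, we start from the fact that a local two-point function is a polynomial in the momentum \cite{BV,BEG}.

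Section 1 defines causal objects, and section 2 gives two lemmas on their wave functions. Section 3 describes the polynomial objects and their right symmetries. The main result is proved in sections 4 and 5. Section 6 treats zero mass and interacting fields. The Appendix derives the form of the two-point function.

\section{Orientable objects. Causality}

Let $n\ge3$, let $G={\rm Spin}(n,1)$ be the connected spin group and $K={\rm Spin}(n)$, with complexified Lie algebras $\mathfrak g$ and $\mathfrak k$. For $n=3$ these groups are $SL(2,\mathbb C)$ and $SU(2)$. Fix $\delta=1$ (integer spins) or $\delta=-1$ (half-integer spins), and put
\[
V=\{v\in C_c^\infty(G):\ v(-Z)=\delta v(Z)\},\qquad (gv)(Z)=v(g^{-1}Z).
\]
Consider a field $\phi(x,Z)$ with $\phi(x,-Z)=\delta\phi(x,Z)$, smeared with $f\in\mathcal S(\mathbb R^{n+1})$ and $v\in V$. We call it \emph{local} if it obeys the Wightman axioms \cite{SW} in the following form.
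\begin{enumerate}
\item[(a)] The Poincar\'e group acts by a unitary positive-energy representation $U$ with a unique cyclic vacuum $\Omega$. The operators $\phi(f,v)$ and $\phi(f,v)^*$ have a common invariant domain containing $\Omega$. The vectors $\phi(f,v)\Omega$ and $\phi(f,v)^*\Omega$ are orthogonal to $\Omega$ and continuous in $f$ and $v$.
\item[(b)] $U(a,g)\phi(x,Z)U(a,g)^{-1}=\phi(a+gx,gZ)$.
\item[(c)] For spacelike $x-y$, the field $\phi(x,v)$ commutes ($\varepsilon=1$) or anticommutes ($\varepsilon=-1$) with $\phi(y,w)$ and $\phi(y,w)^*$.
\end{enumerate}
We assume no wave equation, no right symmetry and no relation between $\varepsilon$ and $\delta$. A multicomponent field $\phi_\xi(x)$, with $\xi$ in a continuous representation $T$ of $G$, is included through $\phi(x,Z)=\phi_{T(Z)\xi}(x)$.

Let $\OO$ be either the two-sheeted hyperboloid $p^2=1$, with the momentum measured in units of the mass, or the cone $p^2=0$, $p\ne0$. A massive, respectively massless, \emph{causal object of degree at most $N$} is a family of continuous Hermitian forms $\la v,w\ra_p$ on $V$, $p\in\OO$, antilinear in $v$, such that
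\begin{align}
&p\mapsto\la v,w\ra_p\ \text{ is a polynomial of degree at most }N,\label{A1}\\
&\la gv,gw\ra_{gp}=\la v,w\ra_p,\label{A2}\\
&\la v,v\ra_p\ge0\ \text{ and }\ \varepsilon\la v,v\ra_{-p}\ge0\quad\text{for }p^0>0.\label{A3}
\end{align}

The Appendix shows that the part of the two-point function of a local field belonging to a given mass is such a family. The same holds for a Borel set of masses with compact closure in $(0,\infty)$. The degrees are bounded by one number $N_\phi$. Conversely, the Fock construction with the forms $\la\,,\ra_p$ for particles and $\varepsilon\la\,,\ra_{-p}$ for antiparticles gives a free field. It is local, since its (anti)commutator is a finite sum of derivatives of the Pauli--Jordan function.

Fix $q=(1,0,\dots,0)$ or $q=(1,0,\dots,0,1)$, and let $L$ be its stabilizer. Thus $L=K$ in the massive case. Divide $V$ by the null space of $\la\,,\ra_q$ and complete. This gives a separable Hilbert space $\HH$ with a unitary representation of $L$. We write $[v]$ for the class of $v$. The one-particle representation of the Poincar\'e group is induced from $\HH$, so $\HH$ lists the particles contained in the object.

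The \emph{wave function} of $\xi\in\HH$ is $e^{iqx}\psi_\xi(Z)$, where $\psi_\xi$ is the distribution
\[
\psi_\xi(v)=(\xi,[v]).
\]
The map $\xi\mapsto\psi_\xi$ is antilinear, injective and $L$-equivariant. We abbreviate $\psi_{[w]}=\la w,\cdot\,\ra_q$ to $\psi_w$.

\section{Polynomial wave functions}

Let $\PP$ be the span of the matrix elements of the finite-dimensional representations of $G$ in which $-1$ acts as $\delta$. Let $\PP_N$ be the finite-dimensional subspace coming from those irreps in which the eigenvalues of a unit boost generator do not exceed $N/2$. For $n=3$ these are the irreps $T_{[j_1j_2]}$ with $j_1+j_2\le N/2$. Then $\PP_N$ consists of the polynomials of parity $\delta$ and degree at most $N$ in the entries of $Z,\bar Z$.

A vector is called $K$-finite if its left $K$-translates span a finite-dimensional space.

\begin{lemma}\label{L1}
Let $\psi\in V'$ be $K$-finite, and let $X\in\mathfrak g$ be ad-nilpotent with $X\notin\mathfrak k$. If $X^j\psi=0$ for some $j$, then $\psi\in\PP$.
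\end{lemma}

\begin{proof}
The group $K$ acts locally finitely on the $\mathfrak g$-module generated by $\psi$. Since $X$ is ad-nilpotent, it acts locally nilpotently on this module. So do all its $K$-conjugates. The $K$-module $\mathfrak g/\mathfrak k$ is irreducible, so these conjugates span $\mathfrak g$ together with $\mathfrak k$.

Thus $\mathfrak g$ has a basis of elements acting locally finitely. By the Poincar\'e--Birkhoff--Witt theorem the module is finite-dimensional. A finite-dimensional space of distributions stable under all left generators consists of matrix elements of a finite-dimensional representation.
\end{proof}

\begin{lemma}\label{L2}
If a wave function $\psi_\xi$ of an object of degree at most $N$ lies in $\PP$, then it lies in $\PP_N$.
\end{lemma}

\begin{proof}
Let $\|g\|$ be the norm of $g$ in the vector representation. By (\ref{A1}) and (\ref{A2}),
\[
|\psi_\xi(gv)|^2\le\|\xi\|^2\la v,v\ra_{g^{-1}q}\le C_v\|g\|^N .
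\]
Suppose that $\psi_\xi$ has a nonzero component belonging to an irrep $F$. Choose $v$ on which this component does not vanish, but which is annihilated by all matrix elements of the other irreps present in $\psi_\xi$. Then $g\mapsto\psi_\xi(gv)$ is a nonzero matrix element of $F$ of order $O(\|g\|^{N/2})$. Its left and right translates obey the same estimate and span all matrix elements of $F$. For a boost of rapidity $t$ we have $\|g\|=e^{|t|}$, so the boost eigenvalues in $F$ do not exceed $N/2$.
\end{proof}

Consequently
\[
\HH^0=\{\xi\in\HH:\ \psi_\xi\in\PP\}
\]
is a finite-dimensional $L$-invariant subspace. We call the object \emph{polynomial} if $\HH=\HH^0$.

\section{Polynomial objects. The $S_3^R$ charge}

Put $X_N=V/\PP_N^\perp$. This is the dual of $\PP_N$, so it equals $\bigoplus F\otimes F^*$, summed over the irreps defining $\PP_N$. The forms of a polynomial object of degree at most $N$ are forms on $X_N$. The next statement is Weinberg's construction \cite{Wei}, adapted to fields on the group.

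\begin{proposition}\label{P1}
Let $X$ be a finite direct sum of irreps occurring in $X_N$. Every nonzero $L$-invariant nonnegative form $\la\,,\ra_q$ on $X$ extends uniquely to a family satisfying (\ref{A1})--(\ref{A3}). Necessarily $\varepsilon=\delta$.
\end{proposition}

\begin{proof}
We must set $\la v,w\ra_{gq}=\la g^{-1}v,g^{-1}w\ra_q$. This function of $g$ is a right $L$-invariant matrix element of a representation with boost eigenvalues at most $N$. An irrep has an $L$-fixed vector only if its highest weight is $(l,0,\dots,0)$, and this vector is then unique up to a factor. The corresponding functions on $G/L$ are the harmonic polynomials of degree $l$ in $p$. This proves (\ref{A1}) and (\ref{A2}).

Choose a unit boost generator $Y$ with $e^{i\pi Y}q=-q$. Both sides of
\[
\la v,v\ra_{e^{tY}q}=\la e^{-\bar tY}v,e^{-tY}v\ra_q
\]
are entire in $t$, and they agree for real $t$. Put $t=i\pi$ and use $e^{2\pi iY}=\delta$ on $X$. We get $\la v,v\ra_{-q}=\delta\la v',v'\ra_q$ with $v'=e^{-i\pi Y}v$. Hence (\ref{A3}) holds exactly for $\varepsilon=\delta$.
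\end{proof}

By Schur's lemma, a polynomial object of degree at most $N$ is therefore the same thing as a collection of nonnegative Hermitian matrices $\varrho_\tau$. There is one for each finite-dimensional unitary irrep $\tau$ of $L$, and its indices run over a basis of
\[
I_\tau={\rm Hom}_L(X_N,\tau)=\bigoplus_F{\rm Hom}_L(F,\tau)\otimes F .
\]
The rank of $\varrho_\tau$ is the number of particles of type $\tau$.

For $n=3$, the space $I_\tau$ is the sum of those right representations $T_{[j_1j_2]}$, $j_1+j_2\le N/2$, for which
\[
s\in\{|j_1-j_2|,\dots,j_1+j_2\}\quad(\text{spin }s),\qquad j_1-j_2=h\quad(\text{helicity }h).
\]
Its basis is labelled by the right quantum numbers $j_1,j_2,S_R,S_3^R$ of \cite{GS10}. For $s=N/2$ its dimension is $\binom{N+3}{3}$. This gives $4$ for spin $1/2$ and $10=4+6$ for spin $1$, in agreement with \cite{GS10}.

A right transformation $(x,Z)\to(x+Za,Zb)$ is a \emph{symmetry} of the object if it preserves the two-point function. Let $H$ be the group of symmetries, and $H_0$ the subgroup that fixes every wave function.

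\begin{proposition}\label{P2}
For a nonzero polynomial object, $H\subset G$ and $H=CH_0$, where $C$ is conjugate to a closed subgroup of $K$.
\end{proposition}

\begin{proof}
The form $\la\,,\ra_p$ has a kernel $k_p(Z,Z')$ that is polynomial in all its arguments. The symmetry condition reads
\[
e^{ip\cdot(Z'a-Za)}k_p(Zb,Z'b)=k_p(Z,Z').
\]
If $a\neq0$, then for generic $Z,Z'$ this makes $e^{ip\cdot y}$, with $y\ne0$, a rational function on $\OO$. That is impossible. So $a=0$, and $H$ is a real algebraic subgroup of $G$.

Every element of a real algebraic group is a product of an element of a fixed maximal compact subgroup $C$, a hyperbolic element and a unipotent element of that group \cite{Mos}. The last two factors have positive eigenvalues on $X_N$, hence on its quotient $\HH$. They also act unitarily on $\HH$, so they act as the identity. Finally, every compact subgroup of $G$ is conjugate to a subgroup of $K$.
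\end{proof}

In $3+1$ dimensions $H/H_0$ is thus a quotient of a closed subgroup of $SU(2)$. It supplies at most one independent additive charge, which is $S_3^R$ in a suitable body frame. Left and right multiplication by $-1$ coincide, so Proposition \ref{P1} gives
\[
(-1)^{2S_3^R}=(-1)^{2s}=\varepsilon .
\]
Right boosts are broken or act trivially, also at zero mass. (The number $iB_3^R$, used in \cite{GS10} for massless particles, generates phase transformations, which are not changes of the body frame.)

\section{Massive objects. Towers of spins}

A spin is a highest weight $\lambda=(\lambda_1,\lambda_2,\dots)$ of $K$. Write $\lambda^{(j)}=(\lambda_1+j,\lambda_2,\dots)$. A \emph{tower} is a representation of $K$ that contains, once each, the spins $\lambda^{(j)}$ with $j\ge0$, $j\notin S$, and no others. Here $S$ is a finite set of positive integers, called the gaps.

\begin{theorem}\label{T1}
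For a massive causal object of degree at most $N$, the representation of $K$ in $\HH/\HH^0$ is a direct sum of at most countably many towers. Each tower has at most $N$ gaps.
\end{theorem}

\begin{proof}
Fix $\lambda_2,\lambda_3,\dots$ and take the least admissible $\lambda_1$. For $t=0,1,2,\dots$, let $d_t\le\infty$ be the multiplicity of $\lambda^{(t)}$ in $\HH/\HH^0$, and put $\hat d_t=\max_{t'\le t}d_{t'}$. Let $V_t\subset V$ be the space of $K$-highest vectors of weight $\lambda^{(t)}$.

\medskip\noindent\emph{Step 1. Polynomial dependence on the spin.}
Let $e=e_1+ie_2$ be the highest vector of the vector representation of $K$. Let $B\in\mathfrak g$ be the boost in the direction $e$. Then $Bq=e$ and $Be=0$. The element $B$ has weight $(1,0,\dots,0)$ and commutes with the positive root vectors of $\mathfrak k$. Hence $BV_t\subset V_{t+1}$. Both $B$ and its conjugate $\bar B$ are ad-nilpotent.

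For real $X$, differentiation of (\ref{A2}) gives
\[
\sum_{l=0}^{N+1}\binom{N+1}{l}\la\bar X^lw,X^{N+1-l}v\ra_q
=\frac{d^{N+1}}{du^{N+1}}\la w,v\ra_{e^{-uX}q}\Big|_{u=0}.
\]
Both sides are holomorphic polynomials in $X$, so the identity holds on $\mathfrak g$. For $X=\bar B$ the curve $e^{-uX}q=q-u\bar e$ is a straight line, and the right side vanishes by (\ref{A1}). Since $(X\psi)(v)=-\psi(Xv)$, we obtain
\begin{equation}\label{diff}
\sum_{l=0}^{N+1}\binom{N+1}{l}(-\bar B)^{N+1-l}\,\psi_{B^lw}=0 .
\end{equation}

Let $\mathcal Y$ be the space of $K$-finite elements of $V'$ modulo $\PP$. The operator $\bar B$ is injective on $\mathcal Y$. Indeed, if $\bar B\psi\in\PP$, then a power of $\bar B$ kills $\psi$, and Lemma \ref{L1} gives $\psi\in\PP$. So $\mathcal Y$ embeds in its localization $\mathcal Y[\bar B^{-1}]$, on which $\bar B$ is invertible. In this space put
\[
E_t=\{\bar B^{-t}\psi_w:\ w\in V_t\}.
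\]
The image of $V_t$ is dense among the highest vectors of weight $\lambda^{(t)}$ in $\HH/\HH^0$. Therefore $\dim E_t=d_t$, where we do not distinguish infinite dimensions.

For $w\in V_k$ and $t\ge k$, put $Q(t)=\bar B^{-t}\psi_{B^{t-k}w}\in E_t$. Equation (\ref{diff}), applied to $B^{t-k}w$, says that the $(N+1)$-th finite difference of $Q$ vanishes. We have shown:
\begin{quote}
$(*)$ every vector of $E_k$ is the value $Q(k)$ of a polynomial $Q$ of degree at most $N$ such that $Q(t)\in E_t$ for all integers $t\ge k$.
\end{quote}

\noindent\emph{Step 2. Inequalities for the multiplicities.}
We claim that for every integer $r\ge0$
\begin{equation}\label{ineq}
\sum_{t\ge0}\big(\min(r,\hat d_t)-d_t\big)_+\le Nr,
\end{equation}
where $x_+=\max(x,0)$. It suffices to treat $1\le r\le\sup_t d_t$.

For $i\le r$, let $k_i$ be the first $t$ with $d_t\ge i$. Apply $(*)$ to $i$ independent vectors of $E_{k_i}$. The resulting $i$ polynomials are independent at $t=k_i$, hence independent over the field $\mathbb C(t)$. So we can choose $Q_1,\dots,Q_r$ successively, independent over $\mathbb C(t)$ and of degree at most $N$, with $Q_i(t)\in E_t$ for $t\ge k_i$.

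Write the $Q_i$ as columns in a basis of the span of their coefficients. Some $r\times r$ minor is a nonzero polynomial of degree at most $Nr$. At an integer $t\ge0$, the first $\min(r,\hat d_t)$ columns lie in the $d_t$-dimensional space $E_t$. The corank at $t$ is therefore at least $\min(r,\hat d_t)-d_t$. A determinant vanishes at least to the order of the corank. Counting the zeros of the minor gives (\ref{ineq}).

\medskip\noindent\emph{Step 3. Distribution of the gaps.}
Suppose first that all $d_t$ are finite. Let the $i$-th tower begin at $k_i$, so that the towers $1,\dots,\hat d_t$ have begun by level $t$. We must choose $\hat d_t-d_t$ of them to have a gap at $t$, choosing no tower more than $N$ times in all.

Restrict to $t\le T$ and form the following network.
\begin{itemize}
\item The source is joined to each level $t$, with capacity $\hat d_t-d_t$.
\item Level $t$ is joined to each tower $i\le\hat d_t$, with capacity $1$.
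\item Each tower is joined to the sink, with capacity $N$.
\end{itemize}
Consider a cut with a set $A$ of levels and $r$ towers on the side of the source. Its capacity is at least
\[
\sum_{t\notin A}(\hat d_t-d_t)+\sum_{t\in A}\big(\hat d_t-\min(r,\hat d_t)\big)+Nr
\ \ge\ \sum_{t\le T}(\hat d_t-d_t),
\]
by (\ref{ineq}). By the max-flow min-cut theorem \cite{FF}, there is an integer flow saturating all edges that leave the source. This flow is the required choice. Each level admits only finitely many choices, so a diagonal argument lets $T\to\infty$.

Now suppose that $d_{t_0}=\infty$, with $t_0$ minimal. Letting $r\to\infty$ in (\ref{ineq}) shows that $d_t$ is finite for at most $N$ levels $t>t_0$. Replace all infinite $d_t$ by one integer larger than all the finite ones. The inequalities (\ref{ineq}) persist, so the new sequence is a sum of towers with at most $N$ gaps. To recover the original sequence, add infinitely many towers that begin at $t_0$ and have gaps at the levels $t>t_0$ with finite $d_t$.
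\end{proof}

All spins in $\HH^0$ have $\lambda_1\le N/2$. The theorem therefore has the following consequences.
\begin{enumerate}
\item If a spin $\lambda$ with $\lambda_1>N/2$ occurs, then at most $N$ of the spins $\lambda^{(1)},\lambda^{(2)},\dots$ are missing.
\item The multiplicity of $\lambda^{(j)}$ has a finite or infinite limit as $j\to\infty$, equal to the number of corresponding towers.
\item The object is polynomial if and only if all these limits vanish. In particular, bounded spin forces both polynomial wave functions and finite multiplicities.
\end{enumerate}
For example, no causal object in $3+1$ dimensions has the spins $0,2,4,\dots$, or the multiplicities $1,2,1,2,\dots$. Nor can it have a single spin with infinite multiplicity. So a massive elementary scalar field of \cite{Tol} with a nontrivial internal representation cannot satisfy (c).

\section{Spectra in $3+1$ dimensions}

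\begin{theorem}\label{T2}
Let $n=3$. Take a representation of $SU(2)$ in which $-1$ acts as $\delta$. Suppose that it is the sum of a finite-dimensional representation and of at most countably many towers, each with at most $N$ gaps. Then it is the space $\HH$ of a massive causal object with normal statistics, $\varepsilon=\delta$.
\end{theorem}

\begin{proof}
We first realize each tower, and each spin of the finite part, by a \emph{block}. A block is a smooth irrep $X$ of $G$ carrying forms that satisfy (\ref{A1})--(\ref{A3}), for some degree, with $\varepsilon=\delta$.

For a single spin $s$, take any $X=T_{[j_1j_2]}$ containing $s$. Apply Proposition \ref{P1} to a nonzero nonnegative $K$-invariant form supported on that spin.

For towers we use the principal series $(k,\rho)$ of $SL(2,\mathbb C)$ \cite{GGV}. It contains the spins $|k|,|k|+1,\dots$ once each. It is unitary for real $\rho$ and irreducible for ${\rm Re}\,\rho\ne0$. Its Casimir eigenvalues determine $(k,\rho)$ up to an overall sign.

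If the tower begins at an integer spin $k$, take $X=(k,\rho)$ with $\rho>0$. Let $\la\,,\ra_p$ be the invariant scalar product, as in \cite{Str}.

If $k$ is half-integer, consider
\[
T_{[1/2\;0]}\otimes(k-\tfrac12,\rho)=(k,\rho-\tfrac i2)\oplus(k-1,\rho+\tfrac i2),\qquad\rho>0 .
\]
The sum is direct because the two terms have different Casimir eigenvalues. The product of the spinor form $p^\mu\sigma_\mu$ and the invariant scalar product is covariant, odd in $p$, and positive definite for $p^0>0$. Restrict it to $X=(k,\rho-i/2)$.

To create the gaps, let $W^2(p)$ be the square of the Pauli--Lubanski vector built from $p$ and the generators of $X$. It is covariant and quadratic in $p$. At $p=\pm q$ it equals $-s(s+1)$ on spin $s$. Replace the form by $\la h(p)\xi,h(p)\eta\ra_p$, where
\[
h(p)=\prod_{s\ \text{a gap}}\big(W^2(p)+s(s+1)\big).
\]
The new form has degree at most $4N+1$ and satisfies (\ref{A2}) and (\ref{A3}). Its Hilbert space is the given tower.

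It remains to combine the blocks $X_i$, with Hilbert spaces $\HH_i$, into one object. The freedom in $\rho$ and in $j_1,j_2$ lets us give different blocks different pairs of Casimir eigenvalues. Fix $0\ne\xi_i\in X_i$ and put $v_i=\int v(Z)\,Z\xi_i\,dZ$. The map $v\mapsto v_i$ is equivariant, and its image is dense by irreducibility.

All but finitely many blocks lie in a unitary representation or in its product with a spinor, and $h(p)$ has order at most $2N$ in the generators. Hence
\[
|\la v_i,v_i\ra^i_p|\le C_i\|v\|^2(1+|p|)^{N'},
\]
where the continuous seminorm $\|\cdot\|$ on $V$ and the degree bound $N'$ do not depend on $i$.

For $i\le J$, choose a polynomial $z_{iJ}$ in the Casimir operators that equals $1$ on $X_i$ and $0$ on the other $X_j$ with $j\le J$. Denote its value on $X_j$ by $z_{iJ}(j)$. Choose $a_j>0$ such that
\[
a_jC_j\le2^{-j},\qquad a_jC_j|z_{iJ}(j)|^2\le2^{-j}\quad\text{for all }i\le J<j .
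\]
Then $\la v,w\ra_p=\sum_ja_j\la v_j,w_j\ra^j_p$ converges and defines a causal object. Its space $\HH$ is the closure of the image of $V$ under the map $v\mapsto(\sqrt{a_j}\,[v_j])_j$ into $\bigoplus\HH_j$.

As $J$ grows, the image of $z_{iJ}v$ tends to the $i$-th component of the image of $v$, since the squared error is at most $2^{-J}\|v\|^2$. So $\HH$ contains every $\HH_i$, and $\HH=\bigoplus\HH_i$.
\end{proof}

Theorems \ref{T1} and \ref{T2} together prove the statement in the Introduction.

The bound of $N$ gaps in Theorem \ref{T1} is attained for every even $N$. Majorana's unitary representation \cite{Maj} with spins $1/2,3/2,\dots$ carries a Hermitian vector operator $\Gamma^\mu$ with $\Gamma^0=s+1/2$. For an integer $a>(N+1)/2$ put
\[
\la\xi,\eta\ra_p=\Big(\xi,\ \prod_{i=1}^N(p_\mu\Gamma^\mu-a-i)\,\eta\Big),
\]
and pull this form back to $V$ as above. At $p=\pm q$ the eigenvalues are products of $N$ consecutive integers, so they are nonnegative. We obtain an object of degree $N$ with $\varepsilon=1$. It contains the spin $a-1/2>N/2$ and lacks the next $N$ spins.

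The threshold $N/2$ is also sharp. By Proposition \ref{P1}, a single particle of spin $N/2$ is an object of degree $N$.

\section{Massless objects and interacting fields}

At zero mass, $L$ is generated by ${\rm Spin}(n-1)$ and the null rotations $\nu(y)$, $y\in\mathbb R^{n-1}$. In $\HH$ we have $\nu(y)=\int e^{iy\cdot k}\,d\Pi(k)$. The number $\kappa=|k|$ is the continuous spin. We write $\Pi(I)$ for the projection onto $\kappa\in I$.

Yngvason \cite{Yng} showed that a local field cannot create an irreducible continuous-spin representation. Longo, Morinelli and Rehren \cite{LMR} traced the obstruction to dilation covariance. The following form of this obstruction is what we need.

\begin{proposition}\label{P3}
A massless causal object is polynomial unless the spectrum of $\kappa$ in $\HH$ is the whole half-line $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $a_t$, $t>0$, be the boost with $a_tq=tq$. Then $a_t\nu(y)a_t^{-1}=\nu(ty)$, and
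\[
\la v,\nu(y)v\ra_{tq}=\la a_t^{-1}v,\nu(y/t)a_t^{-1}v\ra_q .
\]
As a function of $y$, this is the Fourier transform of a finite measure. That measure gives the set $|k|\in J$ the mass
\[
\mu_t(J)=\|\Pi(tJ)[a_t^{-1}v]\|^2 .
\]
By (\ref{A1}), Lagrange interpolation in $t$ and uniqueness of the Fourier transform, $\mu_t(J)$ is a polynomial in $t$.

Suppose that $\Pi(I)=0$ for some open interval $I\subset(0,\infty)$. Every $\kappa>0$ has a neighbourhood $J$ with $tJ\subset I$ for an interval of values of $t$. Then $\mu_t(J)$ vanishes identically, and $t=1$ gives $\Pi(J)=0$. So the null rotations act trivially in $\HH$, and their generators kill every $\psi_w$.

If $w$ is $K$-finite, so is $\psi_w$. Indeed, for $g\in K$ we have $g\psi_w=\la gw,\cdot\,\ra_{gq}$, and by (\ref{A1}) these distributions span a finite-dimensional space. Lemma \ref{L1}, applied to a generator of null rotations, gives $[w]\in\HH^0$. Such vectors are dense and $\HH^0$ is closed, so $\HH=\HH^0$.
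\end{proof}

We can now pass from the one-particle sector to the field operator itself.

\begin{theorem}\label{T3}
Let $\phi$ be a local field on the Poincar\'e group, free or interacting. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\phi(x,Z)=\sum_a\phi_a(x)P_a(Z)$, where $P_a$ is a basis of some $\PP_N$ and $\phi_a$ is a finite-component Wightman field.
\item[(ii)] The closed span of the vectors $\phi(f,v)\Omega$ contains massive states with all the spins of some tower, or massless states whose continuous-spin spectrum is $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) all the objects attached to $\phi$ in the Appendix have wave functions in one space $\PP_N$. This excludes (ii).

Suppose that (ii) fails. By Theorem \ref{T1} and Proposition \ref{P3}, all these objects are polynomial. Their degrees are at most $N=N_\phi$, so their forms vanish on $\PP_N^\perp$. Summing over the masses gives $\phi(f,v)\Omega=0$ for $v\in\PP_N^\perp$.

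Let $f$ have compact support. By (c), $\phi(f,v)$ kills all vectors created from $\Omega$ in a region spacelike to that support. These vectors are dense by the Reeh--Schlieder theorem \cite{SW}. Hence $\phi(f,v)^*$ vanishes on the common domain, and so does $\phi(f,v)$. Thus $\phi$ factors through $X_N$, which is (i).
\end{proof}

\section{Concluding remarks}

Causality divides orientable objects into two classes. The first consists of the polynomial objects, to which the ten quantum numbers of \cite{GS10} apply. It contains every massive object of bounded spin and every massless object without continuous spin. For these objects the restriction to finite-dimensional Lorentz representations is a consequence of causality, and Theorem \ref{T3} extends this to interacting fields. The statistics is normal, and the effective right symmetry is compact.

Massive objects of the second class contain towers. They can have abnormal statistics, as the Majorana example shows. They can also have a noncompact right symmetry, as does $\la v,w\ra_p=\int\bar vw\,dZ$.

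For the second class we have classified the particle content, not the individual two-point functions. The existence statement, Theorem \ref{T2}, is proved only in $3+1$ dimensions. The possible multiplicities of continuous spins have not been determined.

\section*{Appendix. The two-point function of a local field}

The polynomial form of the two-point function is classical \cite{BV,BEG}. We derive it by Dyson's method \cite{Dys}, in order to see that the degree is uniform in the orientation and in the mass.

Define tempered measures on the closed forward cone by
\begin{align*}
(\phi(x,v)\Omega,\phi(y,w)\Omega)&=\int e^{ip(y-x)}dW_{v,w}(p),\\
(\phi(y,w)^*\Omega,\phi(x,v)^*\Omega)&=\int e^{-ip(y-x)}dW^c_{v,w}(p).
\end{align*}
They are positive for $v=w$ and have no atom at $p=0$. For $v$ supported in a fixed compact neighbourhood of $\pm1$, the separate continuity in (a) is joint continuity. So there is a number $N_\phi$ such that $(1+|p|)^{-N_\phi}$ is integrable for all these $W_{v,v}$ and $W^c_{v,v}$. Every $v\in V$ is a finite sum of left translates of such functions. By (b) and the Schwarz inequality, the same $N_\phi$ serves for all $v,w$.

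By (c), the Fourier transform of $dC(p)=dW_{v,w}(p)-\varepsilon\,dW^c_{v,w}(-p)$ vanishes at spacelike $x$. Take a test function $f$ with small support around the origin, and put
\[
F(x,\sigma)=\int e^{ipx}\cos(\sigma\sqrt{p^2})\,\hat f(p)\,dC(p).
\]
This is a smooth solution of the wave equation with the additional space coordinate $\sigma$. At $\sigma=0$, both $F$ and $\partial_\sigma F$ vanish in each wedge $\mathbf x\cdot\mathbf e>|x^0|+\eta$. Here $\mathbf e$ is any unit vector, and $\eta$ is small when the support of $f$ is small.

By Holmgren's theorem, $F$ vanishes near this part of the plane $\sigma=0$. A solution that vanishes near a timelike segment vanishes in the double cone spanned by it \cite[Sec.~8.6]{Hor}. Apply this to the segments $|x^0|<R$, $\mathbf x=(R+\eta)\mathbf e$, $\sigma=0$, and let $R\to\infty$. We find that $F$ vanishes in the wedge for every $\sigma$. Hence, for every $\sigma$, the Fourier transform of $\cos(\sigma\sqrt{p^2})\,C$ vanishes at spacelike $x$.

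Disintegrate $C=\int C_m\,d\mu(m)$ over the mass shells, with $\mu$ finite and
\begin{equation}\label{norm}
\int(1+|p|)^{-N_\phi}\,d|C_m|=1 .
\end{equation}
For $f$ supported at spacelike points, the bounded function $m\mapsto C_m(\hat f)$ has zero cosine transform with respect to $\mu$. So it vanishes almost everywhere. Using a countable dense set of $f$, we see that for almost every $m$ the Fourier transform of $C_m$ vanishes at spacelike $x$. It solves the Klein--Gordon equation with Cauchy data supported at the origin, and therefore
\[
C_m=P_m(p)\,{\rm sign}\,p^0\;\delta(p^2-m^2)
\]
with a polynomial $P_m$. By (\ref{norm}), $P_m$ can be taken of degree at most $N_\phi$, with coefficients bounded on compact sets of masses $m>0$.

For the massless part put $\la v,w\ra_p=\mu(\{0\})P_0(p)$. For a Borel set $\Delta$ with compact closure in $(0,\infty)$ put
\[
\la v,w\ra_p=\int_\Delta m^{n-1}P_m(mp)\,d\mu(m),\qquad p^2=1 .
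\]
On the upper sheet, $\la v,w\ra_p$ and $\varepsilon\la v,w\ra_{-p}$ are the densities of the corresponding parts of $W_{v,w}$ and $W^c_{v,w}$ with respect to the invariant measure. In the massive case the measures are first pushed forward by $p\mapsto p/m$.

Continuous densities are unique, so the forms are Hermitian and satisfy (\ref{A1})--(\ref{A3}). They are continuous in $v,w$, because a polynomial of bounded degree is determined by finitely many integrals. Finally, the spin projections commute with all functions of the momentum, and they act at each velocity through its stabilizer. So the spins in $\HH$ are exactly those of the states that $\phi$ creates from the vacuum with mass in $\Delta$.

\end{document}
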